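\documentclass[notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of the existence of generic stabilizers\\ on orthogonal and symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a simple algebraic group $G$ act on the variety of totally singular $k$-spaces of a self-dual irreducible module, and suppose that this variety has dimension at most $\dim G$. Rizzoli showed that a generic stabilizer exists, with four exceptions in characteristic $2$. We give a short proof of this theorem, which uses neither computer calculations nor the subgroup structure of finite classical groups. The four exceptions have a common cause: in characteristic $2$ there are infinitely many conjugacy classes of Klein four-groups in $PGL_2$. We also settle one case that is missing from the earlier lists.
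\end{abstract}

\section{Introduction and statement of results}

Throughout, $K$ is an algebraically closed field of characteristic $p$ (with $p=\infty$ in characteristic zero), $G$ is a simple algebraic group over $K$, and $V$ is a non-trivial self-dual irreducible $G$-module of dimension $d$ and highest weight $\lambda$. We call $V$ \emph{orthogonal} if $G$ preserves a non-degenerate quadratic form $Q$ on it. Otherwise $G$ preserves a non-degenerate alternating form and $V$ is \emph{symplectic}. For $1\le k\le d/2$ let $\Sk_k(V)$ be the variety of totally singular $k$-spaces of $V$. It is irreducible, except that for $V$ orthogonal and $k=d/2$ it has two components $\Sk_k'(V)$ and $\Sk_k''(V)$.

An action on an irreducible variety has a \emph{generic stabilizer} if the stabilizers of the points of some dense open subset are all conjugate. It has a \emph{semi-generic stabilizer} if they are all isomorphic. In characteristic zero a reductive group has a generic stabilizer on any smooth affine variety \cite{Rich}, but this fails in positive characteristic \cite{Martin}. Guralnick and Lawther \cite{GL} settled the question for irreducible modules of simple groups and their ordinary Grassmannians. For the varieties $\Sk_k(V)$, Rizzoli proved the following result \cite[Theorem~1]{R3}. As there, modules are taken up to twisting by field automorphisms, graph automorphisms and exceptional isogenies.

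\begin{maintheorem}\label{main}
Suppose that $\dim G\ge\dim\Sk_k(V)$, and let $X$ be a component of $\Sk_k(V)$. Then $G$ has a generic stabilizer on $X$, unless $p=2$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $(G,\lambda,k)$ is $(E_7,\lambda_7,2)$, $(D_6,\lambda_6,2)$ or $(A_5,\lambda_3,2)$;
\item $(G,\lambda,k)=(B_4,\lambda_4,8)$ and $X$ is one particular component, labelled $\Sk_8''(V)$.
\end{enumerate}
In these cases there is a semi-generic stabilizer, but no generic stabilizer.
\end{maintheorem}

In \cite{R3} this is deduced from a determination of every stabilizer. The two hardest cases, where $B_2$ and $C_3$ act on maximal totally singular subspaces, use the maximal subgroups of $Sp_4(q)$ and $Sp_6(q)$, subgroup searches in Magma, and Gr\"obner bases. The spin module for $B_4$ needs separate constructions for $p=2$ and $p=3$. Several other cases are handled by adapting proofs in \cite{GL}.

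We prove Theorem~\ref{main} directly, and the savings come from three sources.
\begin{enumerate}[label=(\alph*)]
\item In the two hardest cases it is enough to find an orbit of dimension $\dim G$. A cyclic symmetry reduces this to a linear system in at most three unknowns. In one characteristic, a short calculation with polynomials is needed as well.
\item For $B_4$, the three varieties $\Sk_7(V)$, $\Sk_8'(V)$ and $\Sk_8''(V)$ are treated in all characteristics by a single construction, which starts from four points of $\PP^1$.
\item Elsewhere we show that the stabilizers along a suitable subvariety range over a finite set of subgroups, and we do not need to know which of them occur.
\end{enumerate}
We do not recompute the table of isomorphism types in \cite{R3}, nor its applications to double cosets. No result of \cite{R3} is used. For the cases with $k\le2$ and the spherical cases collected in Theorem~\ref{known} we quote earlier work, essentially as \cite{R3} does.

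Two differences from \cite{R3} should be noted. First, $(C_3,\lambda_2)$ with $p=3$ and $k=6$ satisfies the hypothesis of Theorem~\ref{main}, since $\dim\Sk_6(V)=21$, but is absent from the lists in \cite{R2,R3}. We show that it has a dense orbit, so the theorem is unaffected. Second, we find the semi-generic stabilizers in (i) to be connected, whereas \cite[Table~1]{R3} records a further factor $\mathbb Z_2$.

Several ingredients are borrowed. Restricting to a subvariety that meets almost all orbits is the localization method of \cite{GL}. The use of the zero weight space in Section~\ref{families} comes from \cite{GLMS,GL}. The subgroups $A$ in Sections~\ref{jordan} and~\ref{cubes}, and the normal form used there for $p\ne2$, come from \cite{GL}. The binary forms attached to a $2\times2\times2$ tensor go back to Cayley; see \cite{BH} for their use with pencils of tensors. Up to normalization, the subspaces in Sections~\ref{a2} and~\ref{jordan} and in Lemma~\ref{graded} appear in \cite{R3}. So do the subgroups $A_1^3<B_4$ and the idea of taking a subspace fixed by a regular unipotent element in Lemma~\ref{unipotent}.

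Section~\ref{prelim} contains three elementary lemmas and the list of cases. Section~\ref{earlier} records the cases covered by earlier work, Section~\ref{families} treats the infinite families, and Section~\ref{remaining} treats the rest. The proof is assembled in Section~\ref{proof}.

\section{Preliminary results}\label{prelim}

We take $G$ simply connected, with maximal torus $T$ and Lie algebra $\g$. Subgroups are closed and reduced. The centre of $G$ lies in every stabilizer, and it is trivial when $p=2$ in the exceptional cases. For a subspace $W\le V$ we write $G_W$ for its stabilizer and put $\g_W=\{\xi\in\g:\xi W\le W\}$. This is the kernel of the differential of the orbit map, and it contains $\Lie(G_W)$.

\subsection{Totally singular subspaces}

With $\epsilon=1$ for $V$ orthogonal and $\epsilon=-1$ for $V$ symplectic, we have
\begin{equation}\label{dim}
\dim\Sk_k(V)=kd-\tfrac12(3k^2+\epsilon k).
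\end{equation}
If $V$ is orthogonal and $d=2r$, then each member of $\Sk_{r-1}(V)$ lies in exactly two members of $\Sk_r(V)$, one from each component.

\subsection{Generic stabilizers}

An action with a dense orbit clearly has a generic stabilizer. For the other actions we use the next two lemmas, in which $X$ is an irreducible $G$-variety and $Y$ is an irreducible locally closed subvariety.

\begin{lemma}\label{section}
\begin{enumerate}[label=(\roman*)]
\item If every orbit meets $Y$ in a finite set, and $\dim G-\dim G_y+\dim Y=\dim X$ for all $y\in Y$, then $G.Y$ is dense in $X$.
\item Suppose that $G.Y$ is dense. If the groups $G_y$ ($y\in Y$) lie in finitely many conjugacy classes, then there is a generic stabilizer. If they are all isomorphic, then there is a semi-generic stabilizer.
\item Suppose that $G.Y$ is dense and $\dim Y>0$. If each conjugacy class contains $G_y$ for only finitely many $y\in Y$, then there is no generic stabilizer.
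\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the non-empty fibres of $G\times Y\to X$ have dimension $\dim G_y$, so the image has dimension $\dim X$.

In (ii) the set $G.Y$ is constructible, so it contains a dense open set. This gives the second claim. For a subgroup $H$, the set $\{x:G_x=H\}$ is obtained from $X^H$ by removing the projection of $\{(g,x):g\notin H,\ gx=x\}$. So it is constructible, and so is the union of its $G$-translates. Finitely many such unions cover $G.Y$, and one of them must contain a dense open set.

In (iii), an open set with conjugate stabilizers may be taken $G$-stable. It then meets $Y$ in a non-empty open set, which is infinite.
\end{proof}

\begin{lemma}\label{cosets}
Let $A\le G$ fix $Y$ pointwise, with $\dim G-\dim A+\dim Y=\dim X$. Suppose that the elements $g$ with $gY\cap Y\neq\emptyset$ lie in finitely many cosets $gA$. Then there is a generic stabilizer.
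\end{lemma}

\begin{proof}
Each orbit meets $Y$ in a finite set, and each $G_y$ is a union of some of these cosets. Apply Lemma~\ref{section}(i) and (ii).
\end{proof}

\begin{lemma}\label{weights}
Let $S$ be a torus of $G$ fixing $W\le V$, and let $\g_\chi$ denote the $S$-weight spaces of $\g$. Then
\[\dim G_W\le\dim C_G(S)_W+\sum_{\chi\ne0}\dim(\g_\chi\cap\g_W).\]
\end{lemma}

\begin{proof}
The zero weight space of $\Lie(G_W)$ is the Lie algebra of $C_G(S)_W$, by \cite[9.2]{Borel}.
\end{proof}

\subsection{List of quadruples}

We call $V$ \emph{natural} if the image of $G$ is $Sp(V)$ or $SO(V)$. When $p=2$ we use the exceptional isogenies to replace $(B_\ell,\lambda_2)$ by $(C_\ell,\lambda_2)$ for $\ell\ge3$, $(C_\ell,\lambda_\ell)$ by $(B_\ell,\lambda_\ell)$, and $(F_4,\lambda_1)$ by $(F_4,\lambda_4)$. When $p=3$ we replace $(G_2,\lambda_2)$ by $(G_2,\lambda_1)$.

\begin{proposition}\label{list}
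Suppose that $\dim G\ge\dim\Sk_k(V)$ and that $V$ is not natural. Then $\lambda$ is a root, or $(G,\lambda)$ is one of
\begin{gather*}
(A_1,\lambda_1+p^i\lambda_1),\quad(A_1,3\lambda_1),\quad(A_1,4\lambda_1),\quad(A_5,\lambda_3),\quad(C_3,\lambda_3),\\
(B_\ell,\lambda_\ell)\ (3\le\ell\le6),\quad(D_6,\lambda_6),\quad(E_7,\lambda_7).
\end{gather*}
If $k\ge2$, then $(G,\lambda)$ is $(B_3,\lambda_3)$ or $(G_2,\lambda_1)$, or $(G,\lambda,p,k)$ is in Table~\ref{table}.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
$G$&$\lambda$&$p$&$d$&$k$&Reference\\\hline
$A_1$&$\lambda_1+p^i\lambda_1$&$<\infty$&$4$&$2$&\ref{known}\\
$A_1$&$3\lambda_1,\ 4\lambda_1$&$>3$&$4,\ 5$&$2$&\ref{known}\\
$A_2$&$\lambda_1+\lambda_2$&$3$&$7$&$2;\ 3$&\ref{known}; \ref{propA2}\\
$A_2$&$\lambda_1+\lambda_2$&$\ne3$&$8$&$4$&\ref{propA2}\\
$A_5$&$\lambda_3$&any&$20$&$2$&\ref{propcubes}\\
$B_2$&$2\lambda_2$&$\ne2$&$10$&$5$&\ref{propmax}\\
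$B_4$&$\lambda_4$&any&$16$&$2;\ 3;\ 7,8$&\ref{known}; \ref{propB43}; \ref{propB48}\\
$C_3$&$\lambda_2$&$3$&$13$&$2;\ 6$&\ref{known}; \ref{propmax}\\
$C_3$&$\lambda_2$&$\ne3$&$14$&$2;\ 7$&\ref{propjordan}; \ref{propmax}\\
$D_6$&$\lambda_6$&any&$32$&$2$&\ref{propcubes}\\
$F_4$&$\lambda_4$&$3$&$25$&$2$&\ref{known}\\
$F_4$&$\lambda_4$&$\ne3$&$26$&$2$&\ref{propjordan}\\
$E_7$&$\lambda_7$&any&$56$&$2$&\ref{propcubes}\\\hline
\end{tabular}
\caption{The remaining quadruples with $k\ge2$}\label{table}
\end{table}

\begin{proof}
The right side of \eqref{dim} is concave in $k$. Evaluating it at $k=1$ and $k=\lfloor d/2\rfloor$ shows that it is at least $d-2$ whenever $d\ge7$ or $V$ is symplectic. The $6$-dimensional irreducible $A_1$-modules are symplectic, so $d\le\dim G+2$ in all cases.

Suppose that $V$ is not a twist of a restricted module. By Steinberg's theorem it has at least two self-dual tensor factors. If the smallest has dimension $e$, then $e^2\le d\le\frac12e(e+1)+2$. This forces $e=2$, and gives $(A_1,\lambda_1+p^i\lambda_1)$.

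The restricted modules with $d\le\dim G+2$ are listed in \cite{Lubeck}, and their invariant forms are determined in \cite{Lubeck,Korhonen}. The self-dual ones are those in the statement, together with $(B_2,\lambda_1+\lambda_2)$ for $p=5$. The latter is symplectic of dimension $12$, so it is too large. Substituting the dimensions in \eqref{dim} gives the values of $k$.
\end{proof}

\section{Quadruples covered by earlier work}\label{earlier}

For natural modules, $G$ is transitive on each component of $\Sk_k(V)$ by Witt's theorem. We also use the following published results.

\begin{theorem}\label{known}
\begin{enumerate}[label=(\roman*)]
\item \cite[Theorem~1]{GL} The group $G$ has a generic stabilizer on $\PP(V)$, which equals $\Sk_1(V)$ when $V$ is symplectic.
\item \cite{GLMS}, \cite[Theorem~1]{R1} If $V$ is orthogonal, $d\le\dim G+2$, and the zero weight space of $V$ has dimension at most $2$, then $G$ has finitely many orbits on $\Sk_1(V)$.
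\item \cite[Theorem~1]{R2} The group $G$ has finitely many orbits on $\Sk_2(V)$ for the three $A_1$-modules in Table~\ref{table}, for $(B_4,\lambda_4)$, and for $(A_2,\lambda_1+\lambda_2)$, $(C_3,\lambda_2)$ and $(F_4,\lambda_4)$ with $p=3$.
\item \cite[Table~1]{KR} The subgroups $Spin_7<SO_8$, $G_2<SO_7$ and (for $p=2$) $G_2<Sp_6$ have a dense orbit on the flag variety. Hence for $(B_3,\lambda_3)$ and $(G_2,\lambda_1)$ there is a dense orbit on each component of each $\Sk_k(V)$.
\end{enumerate}
\end{theorem}

Apart from the modules in (iv) and the natural ones, the modules to which (ii) applies are the following: $\lambda_1+p^i\lambda_1$ and $4\lambda_1$ for $A_1$; $(A_2,\lambda_1+\lambda_2)$, $(B_2,2\lambda_2)$, $(B_4,\lambda_4)$, $(C_3,\lambda_2)$, $(G_2,\lambda_2)$, $(F_4,\lambda_4)$; and, for $p=2$, $(A_3,\lambda_1+\lambda_3)$, $(A_5,\lambda_3)$, $(B_5,\lambda_5)$, $(B_6,\lambda_6)$, $(C_4,\lambda_2)$, $(D_4,\lambda_2)$, $(D_6,\lambda_6)$, $(E_7,\lambda_7)$. Each is listed in \cite[Tables I and II]{GLMS} or \cite[Table~2]{R1}.

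\section{Infinite families of quadruples}\label{families}

\begin{proposition}\label{proproot}
Suppose that $V$ is orthogonal, $\lambda$ is a root, and the zero weight space $V_0$ has dimension at least $3$. Then $G$ has a generic stabilizer on $\Sk_1(V)$.
\end{proposition}

\begin{proof}
Each non-zero weight $\alpha$ of $V$ is a root and has multiplicity one. We claim that $e_\alpha V_0\ne0$. If $p\ne2$, this holds because $e_\alpha e_{-\alpha}$ acts on $V_\alpha$ as $2$. If $p=2$, then $G$ is simply laced or $(G,\lambda)=(C_\ell,\lambda_2)$, so the non-zero weights are conjugate under the Weyl group. Since $\lambda$ is restricted, $V$ is an irreducible $\g$-module. Hence $e_\alpha V_0\neq0$ for some $\alpha$, and so for all.

The form is non-degenerate on $V_0$, so $Y=\Sk_1(V_0)$ is a smooth irreducible quadric spanning $V_0$. Choose $\langle v\rangle\in Y$ with $e_\alpha v\ne0$ for all non-zero weights $\alpha$. The tangent space $v^\perp/\langle v\rangle$ of $\Sk_1(V)$ is the sum of the tangent space of $Y$ and the lines $V_\alpha=\langle e_\alpha v\rangle$. So $G\times Y\to\Sk_1(V)$ has surjective differential at $(1,\langle v\rangle)$, and $G.Y$ is dense.

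Every $G_y$ with $y\in Y$ contains $T$. There are only finitely many subgroups $H\ge T$, because $H^0$ is generated by $T$ and root subgroups \cite[13.20]{Borel} and $H\le H^0N_G(T)$. Now apply Lemma~\ref{section}(ii).
\end{proof}

\section{Remaining quadruples}\label{remaining}

\subsection{The cases $(A_2,\lambda_1+\lambda_2,p,k)$ with $k\ge3$}\label{a2}

\begin{proposition}\label{propA2}
Let $G=A_2$ and $\lambda=\lambda_1+\lambda_2$. Then $G$ has a dense orbit on $\Sk_3(V)$ if $p=3$, and on each component of $\Sk_4(V)$ if $p\ne3$.
\end{proposition}

\begin{proof}
Here $V=\mathfrak{sl}_3$, taken modulo scalars if $p=3$, and $Q$ is the second coefficient of the characteristic polynomial. Let $W=\langle e_{12},e_{23},e_{31}\rangle\oplus W_0$, where $W_0=0$ if $p=3$, and $W_0$ is either of the two singular lines of $V_0$ otherwise. The two choices give the two components.

We have $[e_{12},e_{23}]=e_{13}\notin W$, and $[e_{12},e_{21}]\notin W$ because it is non-singular. By cyclic symmetry no root vector lies in $\g_W$. Lemma~\ref{weights} with $S=T$ gives $\dim G.W=6=\dim\Sk_k(V)$.
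\end{proof}

\subsection{The cases $(C_3,\lambda_2,p,2)$ and $(F_4,\lambda_4,p,2)$}\label{jordan}

\begin{proposition}\label{propjordan}
Let $(G,\lambda)$ be $(C_3,\lambda_2)$ or $(F_4,\lambda_4)$, with $p\ne3$. Then $G$ has a generic stabilizer on $\Sk_2(V)$.
\end{proposition}

\begin{proof}
Let $J$ be the Jordan algebra of hermitian $3\times3$ matrices over the split quaternions or octonions $C$ respectively (see \cite{GPR}). The group $G$ acts on $J$, preserving the identity, the cubic norm, the adjoint $x\mapsto x^\#$, and its polarization $x\times y$. The module $V$ is the trace zero subspace, and $Q(x)=\operatorname{tr}(x^\#)$.

The hermitian matrices over $K\times K\le C$ form a subalgebra $M\cong\mathrm{Mat}_3(K)$, on which the norm is the determinant and $x^\#$ is the adjugate. The pointwise stabilizer $A$ of $M$ acts entrywise, as the group of automorphisms of $C$ fixing $K\times K$ pointwise. So $\dim A$ is $1$ or $8$ respectively.

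Put $x_a=a_1e_{23}+a_2e_{31}+a_3e_{12}\in M$ and $U_a=\langle x_a,x_a^T\rangle$. Then
\begin{gather*}
Q(sx_a+tx_a^T)=-st\,(a_1^2+a_2^2+a_3^2),\qquad\det(sx_a+tx_a^T)=a_1a_2a_3(s^3+t^3),\\
x_a\times x_a^T=-\diag(a_1^2,a_2^2,a_3^2).
\end{gather*}
Let $Y$ be the irreducible curve of those $U_a$ for which the $a_i^2$ are distinct, non-zero and have sum $0$. Then $\dim G-\dim A+\dim Y$ is $21$ or $45$, which is $\dim\Sk_2(V)$.

Suppose that $gU_a=U_b$, with both in $Y$. The points $\langle x_a\rangle$ and $\langle x_a^T\rangle$ are the fixed points of the projectivities of order $3$ that permute the three zeros of the norm on $\PP(U_a)$. So $g$ sends them to $\langle x_b\rangle$ and $\langle x_b^T\rangle$ in some order. Hence $g$ sends $z=x_a\times x_a^T$ to a multiple of $x_b\times x_b^T$, and it preserves the diagonal algebra $D=\langle1,z,z^\#\rangle$.

Since $e_{11}\times x_a=-a_1e_{23}$ and so on, $M$ is spanned by $D$ and $D\times U_a$. So $g$ preserves $M$. It acts on $M$ preserving the identity, the determinant and $D$. Therefore it acts as conjugation by a monomial matrix, possibly composed with transposition.

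Permutation matrices and transposition preserve $Y$. Conjugation by a diagonal matrix multiplies $e_{23},e_{31},e_{12}$ by scalars $c_1,c_2,c_3$ with product $1$, and their transposes by the inverses. If it sends one member of $Y$ to another, then $c_1^2=c_2^2=c_3^2$, and so $c_i^6=1$. Thus there are only finitely many possibilities for $g|_M$, and Lemma~\ref{cosets} applies.
\end{proof}

\subsection{The cases $(A_5,\lambda_3,p,2)$, $(D_6,\lambda_6,p,2)$ and $(E_7,\lambda_7,p,2)$}\label{cubes}

Here $V$ is symplectic if $p\ne2$ and orthogonal if $p=2$. The group $G$ has commuting subgroups $A$ and $L$, where $A$ is $T_2$, $A_1^3$ or $D_4$ respectively and $L=SL(W_1)SL(W_2)SL(W_3)$ is a product of three root subgroups of type $A_1$. They come from $S(GL_2^3)<SL_6$, from $SO_4^3<SO_{12}$, and from the subsystem $D_4A_1^3$ of $E_7$. We use the following standard facts, where $S$ is a maximal torus of $A$.
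\begin{itemize}
\item We have $C_G(S)=S\cdot L$ and $V^A=V^S=W_1\otimes W_2\otimes W_3$. The form on $V^A$ is the usual one on a tensor product.
\item The group $N=N_G(A)$ is $AL.Sym(3)$. It acts on $\PP(V^A)$ through $\bar N=PGL_2^3\rtimes Sym(3)$, with kernel $AZ(L)$.
\item If $\chi\ne0$ is an $S$-weight of $\g$ which is not a root of $A$, then $\g_\chi\cong W_j\otimes W_k$ and $V_\chi\cong W_i$ as $L$-modules, where $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}
The map $\g_\chi\otimes V^A\to V_\chi$ is $L$-equivariant, and it is non-zero because $V$ is minuscule. So it is contraction, up to a scalar.

Given a basis $X,Y$ of $W_i$, write $w\in V^A$ as $X\otimes w'+Y\otimes w''$. We call the $2\times2$ matrices $w',w''\in W_j\otimes W_k$ the \emph{slices} of $w$ in direction $i$, and put
\[q_i(w)=\det(Xw'+Yw'')\in\mathrm{Sym}^2W_i.\]
Up to scalars, $\bar N$ permutes the three maps $q_i$. Call a $2$-space $U\le V^A$ \emph{regular} if, in each direction, the four slices of a basis of $U$ are linearly independent.

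\begin{lemma}\label{reduce}
Let $U,U'\le V^A$ be regular $2$-spaces such that $L_U^0$ and $L_{U'}^0$ are unipotent. Then $G_U^0=AL_U^0$. Moreover any $g\in G$ that conjugates $G_U$ to $G_{U'}$ lies in $N$.
\end{lemma}

\begin{proof}
Let $\chi$ be as in the third item above. An element of $\g_\chi\cap\g_U$ annihilates $U$, so it pairs to zero with four independent slices and is zero. Lemma~\ref{weights} now gives $\dim G_U\le\dim A+\dim L_U$, whence $G_U^0=AL_U^0$. It follows that $A$ is the subgroup generated by all tori of $G_U$, and likewise of $G_{U'}$.
\end{proof}

\begin{proposition}\label{propcubes}
If $p\ne2$, then $G$ has a generic stabilizer on $\Sk_2(V)$. If $p=2$, then it has a semi-generic stabilizer $A\times\mathbb G_a$ and no generic stabilizer.
\end{proposition}

\begin{proof}
By \eqref{dim}, the dimension of $\Sk_2(V)$ is $\dim G-\dim A+2$ if $p\ne2$, and $\dim G-\dim A$ if $p=2$.

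\emph{Suppose that $p\ne2$.} Take a symplectic basis $e_1,e_2$ of each $W_i$, and let $U_a=\langle u,v\rangle$, where
\[u=a_1e_{111}+a_2e_{122}+a_3e_{212}+a_4e_{221},\qquad v=a_1e_{222}+a_2e_{211}+a_3e_{121}+a_4e_{112}.\]
This space is totally singular when $\sum a_i^2=0$. Permuting the three directions permutes $a_2,a_3,a_4$. The slices in direction $1$ have determinant $\pm(a_1^2-a_2^2)(a_3^2-a_4^2)$. With $\alpha=a_1a_2$, $\beta=a_3a_4$ and $\gamma=a_1^2+a_2^2-a_3^2-a_4^2$, we find
\[q_1(su+tv)=(\alpha s^2-\beta t^2)X^2+\gamma st\,XY+(\alpha t^2-\beta s^2)Y^2.\]
The discriminant of this form is
\[\Delta=4\alpha\beta(s^4+t^4)+(\gamma^2-4\alpha^2-4\beta^2)s^2t^2.\]
It is Cayley's hyperdeterminant of $su+tv$, so it does not depend on the direction.

Let $\mathcal Y$ be the set of $U_a$ such that $\sum a_i^2=0$ and
\[a_i^2\ne a_j^2\ \ (i\neq j),\qquad\alpha\beta\gamma\ne0,\qquad\alpha\ne\pm\beta,\qquad\gamma\ne\pm2\alpha\pm2\beta,\]
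where we also impose the conditions obtained by permuting $a_2,a_3,a_4$. This is a non-empty open subset of an irreducible quadric surface. Each $U\in\mathcal Y$ is regular, each $q_i$ maps $\PP(U)$ onto a conic spanning $\PP(\mathrm{Sym}^2W_i)$, and $\Delta$ has four distinct zeros on $\PP(U)$.

An element of $PGL_2^3$ that fixes $\PP(U)$ pointwise fixes the three conics pointwise, so it is trivial. Hence the stabilizer of $U$ in $PGL_2^3$ acts faithfully on the four zeros. In particular $L_U$ is finite.

Let $\Gamma\le PGL_2^3$ be the Klein four-group generated by the maps $e_2\mapsto-e_2$ and $e_1\leftrightarrow e_2$, each applied in all three factors. It acts on $\PP(U)$ by $t/s\mapsto\pm(t/s)^{\pm1}$, and so it permutes the four zeros regularly. Thus $\Gamma$ consists of the elements of $PGL_2^3$ that stabilize $U$ and induce the identity or a double transposition on the zeros.

Now let $g\in G$ send one member of $\mathcal Y$ to another. By Lemma~\ref{reduce} we have $g\in N$. By the description just given, the image of $g$ in $\bar N$ normalizes $\Gamma$. A Klein four-group is its own centralizer in $PGL_2$, so $N_{\bar N}(\Gamma)$ is finite. Lemma~\ref{cosets} now applies to $\mathcal Y$.

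\emph{Suppose that $p=2$.} Identify $V^A$ with $K[x,y,z]/(x^2,y^2,z^2)$, where $W_1=\langle1,x\rangle$, $W_2=\langle1,y\rangle$ and $W_3=\langle1,z\rangle$. In terms of coefficients, $Q(w)=w_1w_{xyz}+w_xw_{yz}+w_yw_{xz}+w_zw_{xy}$. For $a+b+c=0$ and $abc\ne0$ let $U=\langle u,v\rangle$, where
\[u=x+y+z,\qquad v=a^2yz+b^2xz+c^2xy+xyz.\]
This space is totally singular. Its slices in direction $1$ are $y+z$, $1$, $a^2yz$ and $b^2z+c^2y+yz$, so by symmetry it is regular. Let $\mathcal Y$ be the curve of such spaces with $a=1$ and $b\notin\FF_4$. For these, no non-trivial permutation of coordinates fixes the point $(a:b:c)$.

Let $r(t)\in L$ be multiplication by
\[\bigl(1+(t+bct^2)x\bigr)\bigl(1+(t+cat^2)y\bigr)\bigl(1+(t+abt^2)z\bigr).\]
These elements form a subgroup $R\cong\mathbb G_a$, and expanding gives $r(t)u=u+t^2v$ and $r(t)v=v$. Taking $X=1$ and $Y=x$, we also find
\[q_1(u+t^2v)=\bigl(X+(t+bct^2)Y\bigr)^2,\qquad q_1(v)=(bcY)^2.\]
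So $q_1$ induces a surjection $\PP(U)\to\PP(W_1)$. In the coordinate $\tau=t^2$, its fibres are the orbits of translation by $(bc)^{-2}$. Thus the three directions give the Klein four-group of translations by $a^2,b^2,c^2$ divided by $(abc)^2$.

Let $n\in\bar N$ send $U\in\mathcal Y$ to $U'\in\mathcal Y$. The induced projectivity conjugates the three translations for $U$ to those for $U'$, permuting them as $n$ permutes the directions. It is therefore affine, and $(a':b':c')$ is the corresponding permutation of $(a:b:c)$. If $U'=U$, then the permutation is trivial and $n$ acts on $\PP(U)$ as a translation. After multiplying by an element of $R$, it acts trivially on $\PP(U)$, and hence on each $\PP(W_i)$.

So $\bar N_U=R$. By Lemma~\ref{reduce} we get $G_U=AR\cong A\times\mathbb G_a$, and each $G$-orbit meets $\mathcal Y$ in at most six points. Lemma~\ref{section}(i) and (ii) show that $G.\mathcal Y$ is dense and that there is a semi-generic stabilizer.

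Finally suppose that $g$ conjugates $G_U$ to $G_{U'}$. Then $g\in N$, and $g$ conjugates the unipotent radical $R$ to $R'$, by a map of the form $t\mapsto\mu t$. The non-trivial elements of $R$ that act trivially on one of the $W_i$ are those with $t\in\{a,b,c\}/(abc)$. So again $(a':b':c')$ is a permutation of $(a:b:c)$. By Lemma~\ref{section}(iii) there is no generic stabilizer.
\end{proof}

\subsection{The case $(B_4,\lambda_4,p,3)$}

\begin{proposition}\label{propB43}
Let $G=B_4$ and $\lambda=\lambda_4$. Then $G$ has a dense orbit on $\Sk_3(V)$.
\end{proposition}

\begin{proof}
Let $\OO$ be the split octonions, with norm $n$, polar form $n(\cdot,\cdot)$ and trace zero subspace $\OO_0$ (see \cite{SV}). The Clifford algebra of $\OO_0\perp\langle e,f\rangle$ acts on $V=\OO\oplus\OO$ by
\[x(a,b)=(xa,-xb)\quad(x\in\OO_0),\qquad e(a,b)=(b,0),\qquad f(a,b)=(0,a).\]
This is the spin module, and $Q(a,b)=n(a,b)$. The group $G$ contains the maps
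\[(a,b)\mapsto(a+xb,b),\qquad(a,b)\mapsto(a,b+xa),\qquad(a,b)\mapsto(ta,t^{-1}b),\]
for $x\in\OO_0$ and $t\in K^*$. It also contains $Spin_7$, acting diagonally. This subgroup is transitive on the octonions of norm $1$ and contains $G_2=\mathrm{Aut}(\OO)$.

A singular vector $(a,b)$ with $n(a)\ne0$ has $b=xa$ for some $x\in\OO_0$. So the line spanned by $v=(1,0)$ has a dense orbit on $\Sk_1(V)$. It therefore suffices to show that $G_{\langle v\rangle}$ has a dense orbit on $\Sk_2(v^\perp/\langle v\rangle)$.

We have $v^\perp/\langle v\rangle=\OO/K\oplus\OO_0$. A general totally singular $2$-space is the graph of a linear map $\phi:P\to\OO/K$, where $P\le\OO_0$ is a $2$-space and $n(\phi(b),b)=0$ for all $b\in P$. In $G_{\langle v\rangle}$ we have the group $G_2$, the torus above (which rescales $\phi$), and the elements which add $b\mapsto xb$ to $\phi$.

Write $\OO=C\oplus Cw$ with $C=\mathrm{Mat}_2(K)$, so that $(cw)b=(c\bar b)w$ for $b,c\in C$. The stabilizer of $C$ in $G_2$ induces $PGL_2$ on $C$. The kernel of this action is $SL_2$, acting by $cw\mapsto(gc)w$. Take $P=\langle e_{12},e_{21}\rangle$. As $P$ generates $C$, its stabilizer in $G_2$ has dimension $3+1$. So $P$ has a dense orbit on the $10$-dimensional variety of $2$-spaces of $\OO_0$, and it remains to find a dense orbit on the maps $\phi$ for this $P$.

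The $C/K$-component of $\phi$ lies in a space of dimension $3$. The $3$-dimensional space of elements $x\in C\cap\OO_0$ maps injectively to it. Indeed, if the singular matrices $xe_{12}$ and $xe_{21}$ are scalar, then they vanish and $x=0$. So we may remove this component, leaving $\phi(e_{12})=c_1w$ and $\phi(e_{21})=c_2w$.

Taking $x=cw$ subtracts $(ce_{12},ce_{21})$ from $(c_1,c_2)$. This removes the second column of $c_1$ and the first column of $c_2$. What is left is a pair of vectors in $K^2$, acted on by $SL_2$ and by scalars. Here the bases of $K^2$ form a dense orbit.
\end{proof}

\subsection{The cases $(B_4,\lambda_4,p,7)$ and $(B_4,\lambda_4,p,8)$}

Write the $9$-dimensional orthogonal module as $\langle e_1,f_1\rangle\perp\langle e_2,f_2\rangle\perp\langle e_3,f_3\rangle\perp E$. Here $E$ is the space of $2\times2$ matrices of trace zero, with quadratic form $-\det$. Then $V=\Lambda\otimes K^2$, where $\Lambda$ is the exterior algebra on $e_1,e_2,e_3$, with basis $e_I$ for $I\subseteq\{1,2,3\}$. The vectors $e_i$ and $f_i$ act on $\Lambda$ by multiplication and contraction, and $v\in E$ acts as $(-1)^{\deg}\otimes v$.

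Thus $Spin_6$ acts on $\Lambda$, and $Spin(E)=SL_2$ acts on $K^2$. The invariant form pairs $e_I\otimes K^2$ with $e_{I^c}\otimes K^2$, by a multiple of the symplectic form on $K^2$. Let $S$ be the standard maximal torus of $Spin_6$, so that $C_G(S)=S\cdot SL_2$. Its non-zero weight spaces in $\g$ are $e_iE$ and $f_iE$, of weights $\pm\varepsilon_i$, and the lines spanned by $e_ie_j$, $e_if_j$ and $f_if_j$ for $i\neq j$.

Let $\ell_0,\ell_1,\ell_2,\ell_3$ be distinct lines in $K^2$. Put $\ell_\emptyset=\ell_0$, $\ell_{\{i\}}=\ell_i$ and $\ell_{I^c}=\ell_I$. Then
\[W=\bigoplus_Ie_I\otimes\ell_I\]
is a totally singular $8$-space. We let $\Sk_8''(V)$ be the component containing these spaces.

Let $\sigma_i\in PGL_2$ be the involution that swaps $\ell_0$ with $\ell_i$ and swaps the other two lines. The $\sigma_i$ are the involutions of a Klein four-group, and $\sigma_i\ell_I=\ell_{I\triangle\{i\}}$. Lift $\sigma_i$ to a matrix $v_i$ with $v_i^2=1$. In every characteristic the $v_i$ lie in $E$ and anticommute, and $v_1v_2v_3$ is a scalar. So the spaces $\langle e_i,f_i,v_i\rangle$ are mutually orthogonal, and their spin groups
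\[M_i=\langle1+te_iv_i,\ 1+tf_iv_i:t\in K\rangle\cong SL_2\]
commute. The product $M=M_1M_2M_3$ has maximal torus $S$ and roots $\pm\varepsilon_i$, so its isomorphism type does not depend on the four lines. It stabilizes $W$, and acts on it as $K^2\otimes K^2\otimes K^2$.

\begin{lemma}\label{fourpoints}
We have $G_W^0=M$. Let $M'$ be the group attached to a second quadruple of lines, and suppose that $gMg^{-1}=M'$. Then $g\in M'\pi c$, where $c\in SL_2$ and $\pi\in Spin_6$ permutes the three pairs $(e_i,f_i)$.
\end{lemma}

\begin{proof}
An element of $SL_2$ fixing four lines is $\pm1$, so $C_G(S)_W=S$. None of $e_ie_j$, $e_if_j$, $f_if_j$ preserves $W$, since $\ell_{I\triangle\{i,j\}}\ne\ell_I$. If $e_iv$ or $f_iv$ preserves $W$, then $v_i^{-1}v$ preserves all four lines, so $v\in\langle v_i\rangle$. Lemma~\ref{weights} gives $\dim G_W\le3+6=\dim M$.

For the second claim, we may multiply $g$ by an element of $M'$ so that it normalizes $S$. It then induces a signed permutation of the $\varepsilon_i$. The sign changes are induced by $M'$, the permutations are induced by the elements $\pi$, and $C_G(S)=S\cdot SL_2$.
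\end{proof}

\begin{proposition}\label{propB48}
The group $G=B_4$ has a dense orbit on $\Sk_8'(V)$ and a generic stabilizer on $\Sk_7(V)$. On $\Sk_8''(V)$ it has a semi-generic stabilizer of type $A_1^3$, which is generic if and only if $p\ne2$.
\end{proposition}

\begin{proof}
Take $(\ell_0,\ell_1,\ell_2,\ell_3)=(\mu,0,1,\infty)$, and write $W_\mu$ and $M_\mu$ for $W$ and $M$. We exclude the finitely many $\mu$ that are fixed by a non-trivial projectivity permuting $0,1,\infty$.

Suppose that $gW_\mu=W_\nu$, and write $g$ as in Lemma~\ref{fourpoints}. Then $c$ permutes $0,1,\infty$ in the way prescribed by $\pi$, and it sends $\mu$ to $\nu$. So each orbit contains at most six of the $W_\mu$, and $G_{W_\mu}=M_\mu$. As $36-9+1=28$, Lemma~\ref{section} shows that the orbits of the $W_\mu$ are dense in $\Sk_8''(V)$ and that there is a semi-generic stabilizer.

If $p\ne2$, then all Klein four-groups in $PGL_2$ are conjugate, and the normalizer of one permutes its involutions arbitrarily. So all the $M_\mu$ are conjugate under $SL_2$, and there is a generic stabilizer.

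If $p=2$, suppose that $M_\mu$ and $M_\nu$ are conjugate. By Lemma~\ref{fourpoints} they are conjugate by some $\pi c$. Looking at the root vectors $e_iv_i$, we see that $c$ conjugates the first Klein four-group to the second. In a suitable coordinate such a group consists of translations, so its orbits of size $4$ are translates of each other. Hence $\{\mu,0,1,\infty\}$ and $\{\nu,0,1,\infty\}$ are projectively equivalent, which leaves at most six values of $\nu$. By Lemma~\ref{section}(iii) there is no generic stabilizer.

Next consider the hyperplane
\[H_\mu=(1+e_{123})\otimes\ell_0\ \oplus\bigoplus_{|I|=1,2}e_I\otimes\ell_I\]
of $W_\mu$. It determines $W_\mu$, so $G_{H_\mu}\le M_\mu$, and each orbit contains at most six of the $H_\mu$. The linear form on $W_\mu\cong K^2\otimes K^2\otimes K^2$ defining $H_\mu$ is the sum of a highest and a lowest weight vector. This is its only expression as a sum of two decomposable tensors. Therefore $G_{H_\mu}\le S\cup Sn$, where $n=\prod_i(e_i+f_i)v_i\in M_\mu$ inverts $S$.

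Since $v_1v_2v_3$ is scalar, $n$ acts on $V$ as $h\otimes1$, where up to a scalar $h\in GL(\Lambda)$ is independent of $\mu$. The scalars in $G$ lie in $S$, so the coset $Sn$ is independent of $\mu$. Thus $G_{H_\mu}$ is the stabilizer of $(1+e_{123})\otimes K^2$ in $S\cup Sn$. This group has dimension $2$ and does not depend on $\mu$. As $36-2+1=35=\dim\Sk_7(V)$, Lemma~\ref{section} shows that the orbits of the $H_\mu$ are dense in $\Sk_7(V)$ and that there is a generic stabilizer.

Finally, the member of $\Sk_8'(V)$ containing $H_\mu$ is $H_\mu+(1+e_{123})\otimes K^2$, and this does not depend on $\mu$. The natural map $\Sk_7(V)\to\Sk_8'(V)$ is surjective, so the orbit of this one subspace is dense.
\end{proof}

\subsection{The cases $(B_2,2\lambda_2,p,5)$, $(C_3,\lambda_2,p,7)$ and $(C_3,\lambda_2,3,6)$}

Let $E$ be the $5$-dimensional orthogonal module for $B_2$ (with $p\ne2$), or the $6$-dimensional symplectic module for $C_3$. Put $m=5$ or $m=7$ respectively. For $B_2$ we have $V=\Lambda^2E$. For $C_3$ the module $V$ is the kernel of the contraction $\Lambda^2E\to K$, taken modulo its radical if $p=3$. In each case the bilinear form on $V$ is induced by that on $E$. The variety of maximal totally singular subspaces has dimension $\dim G$, so we look for orbits of this dimension.

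Choose a basis $v_a$ of $E$, indexed by $a\in\FF_5$ for $B_2$ and by $a\in\FF_7^*$ for $C_3$. The only non-zero products are $(v_a,v_{-a})$, which equals $1$ for $B_2$ and the Legendre symbol $\left(\frac a7\right)$ for $C_3$. Write $[ab]=v_a\wedge v_b$.

Giving $v_a$ degree $a$ defines $\FF_m$-gradings of $V$ and $\g$. Here $\g_0=\Lie(T)$, where $T$ is the diagonal torus. For $c\in\FF_m^*$ the permutation $v_a\mapsto v_{ca}$ is a similitude of $E$. So it normalizes $G$, and it multiplies degrees by $c$.

Let $W$ be spanned by the following vectors $w_j$, where $j$ runs over $\FF_m^*$ in the second column:
\[\begin{array}{llll}
B_2:&w_0=[14]+\kappa[23],&w_j=[0,j]+i[2j,4j],&i^2=\kappa^2=-1;\\[2pt]
C_3:&w_0=[16]+\omega[25]+\omega^2[43],\quad&w_j=[2j,6j]+[3j,5j],\quad&\omega^2+\omega+1=0.
\end{array}\]
The vector $w_j$ has degree $j$. For $C_3$ with $p=3$, the vector $w_0$ spans the radical and is zero in $V$. The space $W$ is stable under $\FF_m^*$. We have $(w_1,w_{-1})=0$, and $w_0$ is singular; for $C_3$ this is because $Q(\alpha[16]+\beta[25]+\gamma[43])=\alpha^2+\alpha\beta+\beta^2$ when $\alpha+\beta+\gamma=0$. So $W$ is a maximal totally singular subspace. When $d$ is even, the two choices of $\kappa$ or $\omega$ give spaces meeting in a hyperplane, one in each component.

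\begin{lemma}\label{graded}
The orbit of $W$ has dimension $\dim G$, except possibly when $p=m$ and $\kappa=2$ or $\omega^2=2$ respectively.
\end{lemma}

\begin{proof}
Let $t=\diag(t_a)\in T$ stabilize $W$, where $t_{-a}=t_a^{-1}$. For $B_2$ this means $t_{2j}=t_j^2$ for all $j$, so $t_1^5=1$. For $C_3$ it means $t_j=t_{2j}^2t_{4j}$, which is a system in $t_1,t_2,t_4$ whose matrix of exponents has determinant $\pm14$. So $T_W$ is finite. As $T.W$ consists of graded subspaces, it contributes a subspace of degree $0$ and dimension $\dim T$ to the tangent space of $G.W$ at $W$.

It now suffices to show that $\g_j\cap\g_W=0$ for all $j\ne0$, since these $\g_j$ then contribute $\dim G-\dim T$ further dimensions in non-zero degrees. By the $\FF_m^*$-symmetry we may take $j=1$. Let $\xi\in\g_1\cap\g_W$, so that $\xi w_a\in\langle w_{a+1}\rangle$ for all $a$.

For $B_2$, the element $\xi$ sends $v_0,\dots,v_4$ to $xv_1,\ yv_2,\ 0,\ -yv_4,\ -xv_0$ for some $x,y\in K$. Then
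\[\xi w_1=(y+ix)[02],\qquad\xi w_4=(x+iy)[14]-iy[23].\]
Since $w_2=[02]+i[43]$, the first equation gives $y=-ix$. The second then gives $(1+2\kappa)x=0$. Finally $1+2\kappa=0$ forces $p=5$ and $\kappa=2$.

For $C_3$, the element $\xi$ sends $v_1,\dots,v_6$ to $xv_2,\ yv_3,\ zv_4,\ yv_5,\ -xv_6,\ 0$ for some $x,y,z\in K$. Here
\[w_1=[26]+[35],\quad w_2=[45]+[63],\quad w_3=[64]+[21],\quad w_6=[51]+[42],\]
and
\[\xi w_1=z[45]+(x-y)[63],\qquad\xi w_2=(x+z)[64],\qquad\xi w_6=x[16]-(x+y)[25]+y[43].\]
So $z=x-y$, $z=-x$ and $y=\omega^2x$. Hence $(2-\omega^2)x=0$. Finally $\omega^2=2$ forces $p=7$.
\end{proof}

This leaves one component when $p=m$.

\begin{lemma}\label{unipotent}
If $p=m$, then there is a maximal totally singular subspace $W'$ of $V$ with $\g_{W'}=0$.
\end{lemma}

\begin{proof}
Let $r=\dim E$, so that $(r,p)$ is $(5,5)$ or $(6,7)$. Identify $E$ with $K[x]/(x^r)$, where $(f,g)$ is the coefficient of $x^{r-1}$ in $f(x)g(-x)$. Then $\Lambda^2E$ is the space of skew polynomials in $K[x,y]/(x^r,y^r)$. Its form pairs degree $j$ with degree $2r-2-j=p+3-j$. The substitutions $x\mapsto cx$ for $c\in\FF_p^*$ are similitudes, and their eigenspaces are given by the degree modulo $p-1$.

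Multiplication by $\exp(x)$ is an isometry $u$ of $E$ of order $p$. Its centralizer in $\g$ is spanned by the multiplications by $x^k$ with $k<r$ odd. These act on $\Lambda^2E$ as $x^k+y^k$.

Let $\eta=-\sum_{c\in\FF_p^*}c^{-1}u^c$, an element of the group algebra $K\langle u\rangle$. It acts on $\Lambda^2E$ as multiplication by the part of $\exp(x)\exp(y)$ of degree congruent to $1$ modulo $p-1$. That is,
\[\eta=x+y+\psi,\qquad\psi=\sum_{\substack{a+b=p\\a,b<r}}\frac{x^ay^b}{a!\,b!}.\]
The element $\eta$ is skew-adjoint. It lies in the augmentation ideal but not in its square, so $K\langle u\rangle=K[\eta]$ and $\eta^p=0$.

Let $w=x-y+w'$, where $w'$ is skew of degree $p$. Then
\[(w,\eta^2w)=\bigl(x-y,\eta^2(x-y)\bigr)+2\bigl(w',(x+y)^2(x-y)\bigr),\]
so we can choose $w'$ such that $(w,\eta^2w)=0$. For $C_3$ the contraction involves only degree $5$, so $w\in V$ in both cases. Put $W'=K[\eta]w\le V$.

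The vector $\eta^jw$ has degree $j+1$ modulo $p-1$. Its lowest term $(x+y)^j(x-y)$ is non-zero for $j\le p-1$, since $(x+y)^{p-1}=\sum(-1)^ax^ay^{p-1-a}$. So $\dim W'=p=d/2$. By degrees, $(w,\eta^jw)=0$ unless $j\equiv2$ modulo $p-1$. It also vanishes for $j=2$ and for $j\ge p$. Hence $W'$ is totally singular.

The space $W'$, and therefore $\g_{W'}$, is stable under $u$ and $\FF_p^*$. Suppose that $\g_{W'}\ne0$. Then it contains a non-zero $u$-fixed eigenvector of $\FF_p^*$, and so it contains $x^k$ for some odd $k<r$. By degrees, $(x^k+y^k)w=c\,\eta^kw$ for some $c\in K$. Taking lowest terms gives
\[(x^k+y^k)(x-y)=c\,(x+y)^k(x-y).\]
If $k=3$, the coefficients of $x^4$ and $x^3y$ give $c=1$ and $2c=-1$. If $k=5$, the coefficients of $x^4y^2$ and $x^5y$ give $5c=0$ and $4c=-1$. Both are impossible. If $k=1$, then $c=1$, so $\psi w=0$ and hence $\psi\cdot(x-y)=0$. But in $\psi\cdot(x-y)$ the coefficient of $x^4y^2$ is $1/24$ when $p=5$, and that of $x^5y^3$ is $1/360$ when $p=7$. This contradiction shows that $\g_{W'}=0$.
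\end{proof}

\begin{proposition}\label{propmax}
Let $(G,\lambda)$ be $(B_2,2\lambda_2)$ with $p\ne2$, or $(C_3,\lambda_2)$ with $p$ arbitrary. Then $G$ has a dense orbit on each component of the variety of maximal totally singular subspaces of $V$.
\end{proposition}

\begin{proof}
For $p\ne m$ this is Lemma~\ref{graded}. Let $p=m$. Then Lemma~\ref{graded} applies to one choice of $\kappa$ or $\omega$, and gives a subspace $W$ whose orbit is dense in its component. By Lemma~\ref{unipotent}, the orbit of $W'$ is also dense in its component. The two orbits are different, because $\g_W$ contains the map $v_a\mapsto av_a$, while $\g_{W'}=0$. An irreducible variety has at most one dense orbit, so they lie in different components.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Natural modules are covered by Witt's theorem, and the modules $(B_3,\lambda_3)$ and $(G_2,\lambda_1)$ by Theorem~\ref{known}(iv). We may therefore exclude them.

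Suppose that $k=1$. If $V$ is symplectic, we apply Theorem~\ref{known}(i). If $V$ is orthogonal and $\dim V_0\le2$, we apply Theorem~\ref{known}(ii). If $V$ is orthogonal and $\dim V_0\ge3$, then $\lambda$ is a root by Proposition~\ref{list}, and we apply Proposition~\ref{proproot}.

Suppose that $k\ge2$. By Proposition~\ref{list} the quadruple is in Table~\ref{table}, and it is settled by the result named in the last column. Each of these results gives a generic stabilizer, apart from Propositions~\ref{propcubes} and~\ref{propB48} when $p=2$. These two give exactly the exceptions (i) and (ii), and show that each has a semi-generic stabilizer but no generic stabilizer. \qed

\begin{thebibliography}{99}
\bibitem{BH} M. Bhargava and W. Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. 4 (2016), 1--119.
\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
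\bibitem{GPR} S. Garibaldi, H. P. Petersson and M. L. Racine, \emph{Albert algebras over commutative rings}, Cambridge University Press, 2024.
\bibitem{GL} R. M. Guralnick and R. Lawther, \emph{Generic stabilizers in actions of simple algebraic groups I, II}, Mem. Amer. Math. Soc. (2024); arXiv:1904.13375.
\bibitem{GLMS} R. M. Guralnick, M. W. Liebeck, D. Macpherson and G. M. Seitz, \emph{Modules for algebraic groups with finitely many orbits on subspaces}, J. Algebra 196 (1997), 211--250.
\bibitem{KR} F. Knop and G. R\"ohrle, \emph{Spherical subgroups in simple algebraic groups}, Compos. Math. 151 (2015), 1288--1308.
\bibitem{Korhonen} M. Korhonen, \emph{Invariant forms on irreducible modules of simple algebraic groups}, J. Algebra 480 (2017), 385--422.
\bibitem{Lubeck} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001), 135--169.
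\bibitem{Martin} B. Martin, \emph{Generic stabilisers for actions of reductive groups}, Pacific J. Math. 279 (2015), 397--422.
\bibitem{Rich} R. W. Richardson, \emph{Principal orbit types for algebraic transformation spaces in characteristic zero}, Invent. Math. 16 (1972), 6--14.
\bibitem{R1} A. Rizzoli, \emph{Finite singular orbit modules for algebraic groups}, J. Algebra 541 (2020); arXiv:1907.06755.
\bibitem{R2} A. Rizzoli, \emph{Modules for algebraic groups with finitely many orbits on totally singular $2$-spaces}, J. Algebra 584 (2021); arXiv:2105.01431.
\bibitem{R3} A. Rizzoli, \emph{Generic stabilizers for simple algebraic groups acting on orthogonal and symplectic Grassmannians}, Forum Math. Sigma 13 (2025), e8; arXiv:2308.08214.
\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.
\end{thebibliography}
\end{document}
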